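\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bc}{\mathbf C}
\newcommand{\bu}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
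\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Weyl modules and the blocks of loop and current algebras]{Weyl modules and the structure of the blocks of loop and current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the category $\cC$ of finite--dimensional representations of $\g\otimes A$, where $\g$ is a complex simple Lie algebra and $A$ is a finitely generated commutative algebra. For the loop algebra, $A=\bc[t,t^{-1}]$, Chari and Moura \cite{CM} proved that the blocks $\cC_\chi$ of $\cC$ are indexed by spectral characters. These are the finitely supported functions $\chi$ from $\bc^\times$ to the weight lattice modulo the root lattice. Their theorem was modelled on the quantum case \cite{EM}. It has since been extended to general $A$ by Kodera \cite{Ko}, to twisted and equivariant map algebras in \cite{Se}, \cite{NS}, \cite{AL}, and studied in positive characteristic in \cite{JM}. In these results, two modules with the same spectral character are joined by a chain of extensions. This leaves open which modules make up a block, and whether different blocks are different as categories. We answer both questions.

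Our first theorem replaces the chain by a single highest weight module: \emph{the objects of $\cC_\chi$ are exactly the subquotients of the local Weyl modules with spectral character $\chi$}. Neither extensions nor direct sums of Weyl modules are needed. In fact a given object is a subquotient of every sufficiently large Weyl module with the appropriate support and character. It follows that the center of $\cC$ is the algebra of functions on the set of spectral characters; the block decomposition describes only the idempotents of this center. The theorem holds for loop and multiloop algebras, and for the coordinate ring of any affine variety without isolated points. We determine its exact range: it holds if and only if $A$ has no non--zero finite--dimensional ideal.

Our second theorem classifies the blocks, for all such $A$, up to equivalence of categories. A block determines $\g$, the completed local rings of $A$, and the value of $\chi$ at each point up to a diagram automorphism, and these data determine the block. The corresponding problem for the BGG category $\mathcal O$ was solved by Coulembier \cite{Co}. As far as we know, both theorems are new already for the loop algebra of $\mathfrak{sl}_2$. We do not obtain an explicit bound for ``sufficiently large'', and we do not classify the blocks up to derived equivalence.

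In one variable the composition factors of Weyl modules are well understood (see \cite{FoL}, \cite{CI}), so the content of the first theorem lies in the reducible modules. The closest earlier result that we know is due to Kato and Loktev \cite{KL}, who filter integrable highest weight modules by global Weyl modules. In types $ADE$, where local Weyl modules are Demazure modules \cite{FoL}, this yields many reducible subquotients of local Weyl modules. Our method does not use the affine Kac--Moody algebra. We view duals of Weyl modules as sections of line bundles on jet spaces of the flag variety, as is done for global Weyl modules in \cite{BF}, and apply invariant theory. The second theorem combines the first with Kodera's formula for $\Ext^1$.

Section 1 collects notation and a result on jets, and Section 2 states the theorems. In Section 3 we study the ring formed by the duals of the Weyl modules. The proofs are completed in Sections 4 and 5. An appendix computes the centers of the blocks when $A$ has embedded points.

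\section{Preliminaries}

Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra of rank $n$, with root system $\Phi$. For $i\in I=\{1,\dots,n\}$ we have simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $x_i^\pm,h_i$. Let $P$, $Q$ be the weight and root lattices, $P^+$ the set of dominant weights, and $\Gamma=P/Q$. For $\lambda\in P^+$ let $V(\lambda)$ be the irreducible $\g$--module of highest weight $\lambda$, and write $V(\lambda)^*=V(\lambda^*)$. Each class $\gamma\in\Gamma$ contains a unique dominant weight $\omega_\gamma$ which is zero or minuscule.

For $\lambda,\mu\in P^+$ set
$$m(\lambda,\mu)=m(\mu,\lambda)=\dim\Hom_\g(\g\otimes V(\lambda),V(\mu)),\qquad s(\lambda)=\#\{i\in I:\lambda(h_i)>0\}.$$
Let $\cG_\gamma$ be the graph on $P^+\cap\gamma$ in which $\lambda\ne\mu$ are adjacent when $m(\lambda,\mu)\neq0$. By \cite{PRV}, $m(\lambda,\mu)$ is the dimension of the subspace of $\g_{\mu-\lambda}$ killed by all $(\operatorname{ad}x_i^+)^{\lambda(h_i)+1}$. This gives the first two parts of the next proposition. The third is \cite[Proposition 1.2]{CM}.

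\begin{prop}\label{adj}\hfill
\begin{enumerate}
\item[(i)] We have $m(\lambda,\lambda)=s(\lambda)$.
\item[(ii)] If $\lambda,\mu$ are adjacent, then $\mu-\lambda\in\Phi$ and $m(\lambda,\mu)=1$. If $\lambda(h_i)\ge3$ for all $i$, then $\lambda$ is adjacent to $\lambda+\alpha$ for all $\alpha\in\Phi$.
\item[(iii)] The graph $\cG_\gamma$ is connected.\hfill\qedsymbol
\end{enumerate}
\end{prop}

Let $A\ne0$ be a finitely generated commutative unital $\bc$--algebra and $X$ its maximal spectrum. For $x\in X$ let $\m_x$ be the maximal ideal and $\widehat A_x$ the completed local ring. A \emph{truncation of $A$ at $x$} is a quotient of $A$ by an $\m_x$--primary ideal. Let $N$ be the largest finite--dimensional ideal of $A$. Then $N=0$ if and only if no maximal ideal is an associated prime, that is, if and only if every ideal of finite codimension contains a non--zero--divisor. In that case $X$ has no isolated points, and the converse holds if $A$ is reduced. For an ideal $J$ and a non--zero--divisor $a$, the Artin--Rees lemma gives $J^k\cap aA\subset aJ$ for large $k$. Thus
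\begin{equation}\label{AR}
(J^k:a)=\{b\in A: ab\in J^k\}\subset J\qquad\text{for } k\gg0 .
\end{equation}

Let $G$ be the simply connected group of $\g$, with center $Z$, and let $T\subset B$ correspond to $\mathfrak h\subset\mathfrak h\oplus\mathfrak n^+$. Put $\overline G=G/Z$ and $\overline B=B/Z$. The character group of $Z$ is $\Gamma$. Let $\cB=G/B$, with base point $o$. We identify the big cell around $o$ with affine $r$--space, $o$ being the origin.

If $S$ is a finite--dimensional local algebra, the $S$--points of a smooth complex variety again form a smooth complex variety. The group $G(S)$ is the semidirect product of $G$ and a unipotent group, and $\cB(S)=G(S)/B(S)$. Since $\g\otimes S$ is perfect, its radical acts nilpotently on finite--dimensional modules. These modules are therefore the same as the finite--dimensional rational $G(S)$--modules. The ring $\bc[G]$ is factorial and its units are constant \cite{KKLV}, \cite{KKV}, so the same holds for the polynomial extension $\bc[G(S)]$.

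\begin{lem}\label{denom}
Let an algebraic group act on an affine variety $Y$ such that $\bc[Y]$ is factorial with only constant units. If $F\subset\bc(Y)$ is a finite--dimensional stable subspace, there is a semi--invariant $0\neq\delta\in\bc[Y]$ with $\delta F\subset\bc[Y]$.
\end{lem}
\begin{proof}
The ideal $\{f: fF\subset\bc[Y]\}$ is non--zero, principal and stable. Let $\delta$ be a generator.
\end{proof}

Let $\cJ_\ell$ be the variety of points of $\cB(\bc[\tau]/\tau^{\ell+1})$ which reduce to $o$. It is the affine space of jets $c_1\tau+\dots+c_\ell\tau^\ell$ with $c_j\in\bc^r$. The group $H=\overline B\times\bc^\times$ acts on it, the second factor by rescaling $\tau$. The next result is an instance of the principle that group actions become free on jets of high order; compare \cite{AO}.

\begin{prop}\label{jets}
For large $\ell$, the variety $\cJ_\ell$ has an $H$--stable open subset isomorphic to $H\times\Sigma$, where $\Sigma$ is an irreducible affine variety of positive dimension and $H$ acts by left translation on the first factor.
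\end{prop}
\begin{proof}
Let $c_1,c_2,\dots$ be $r$--tuples of indeterminates, let $\mathbf k$ be an algebraic closure of the field they generate over $\bc$, and put $y(\tau)=\sum_jc_j\tau^j$. Suppose that $by(\tau)=y(z\tau)$ with $b\in\overline B(\mathbf k)$ and $z\in\mathbf k^\times$. For some $j_0$, both $b$ and $z$ are defined over the algebraic closure $\mathbf k_0$ of $\bc(c_j:j<j_0)$. Let $b'$ be the differential of $b$ at $o$. The coefficient of $\tau^j$ gives
$$b'c_j+(\text{a polynomial over $\mathbf k_0$ in } c_1,\dots,c_{j-1})=z^jc_j .$$
The entries of the $c_j$, $j\ge j_0$, are algebraically independent over $\mathbf k_0$. Hence $b'=z^j$ for all $j\ge j_0$, and $z=1$. Specializing these $c_j$, we see that $b$ fixes every point of
$$\textstyle\sum_{j<j_0}c_j\tau^j+(\tau^{j_0}\mathbf k_0[\tau])^r .$$
This is a product of $r$ infinite sets, so it is Zariski dense in $\cB$ over $\mathbf k_0(\tau)$. Therefore $b=1$.

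The stabilizers of the truncations of $y$ thus form a decreasing sequence of closed subgroups of $H(\mathbf k)$ with trivial intersection. They are trivial for large $\ell$. The truncation of $y$ is a generic point of $\cJ_\ell$, and the set of points with non--trivial stabilizer is constructible. So $H$ acts freely on a dense open subset of $\cJ_\ell$. By Rosenlicht's theorems \cite[Theorems 2 and 10]{Ro}, some dense stable open subset has a geometric quotient $\Sigma$, and the quotient map has a rational section because $H$ is connected and solvable. After shrinking $\Sigma$, the section gives the required isomorphism. Finally $\dim\Sigma>0$ once $r\ell>\dim H$.
\end{proof}

We fix such an $\ell$ for the rest of the paper.

\section{Spectral characters and the structure of the blocks of $\cC$}

Every ideal of $\g\otimes A$ has the form $\g\otimes J$ \cite[Section 2]{CFK}. So each $V\in\cC$ is a rational module for $\prod_{x\in X_0}G(S_x)$, where $X_0\subset X$ is finite and $S_x$ is a truncation at $x$. We then say that $V$ is \emph{supported on} $X_0$. In other words, $\cC$ is the category of finite--dimensional representations of the pro--algebraic group
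$$\mathbf G=\prod_{x\in X}G(\widehat A_x).$$
Let $\cP$ and $\Xi$ be the sets of finitely supported functions $X\to P^+$ and $X\to\Gamma$. For $\pi\in\cP$ let $\chi_\pi\in\Xi$ be its reduction modulo $Q$. Let $V(\lambda,x)$ be the pull--back of $V(\lambda)$ by evaluation at $x$. The irreducible objects of $\cC$ are the modules $V(\pi)=\bigotimes_xV(\pi(x),x)$, $\pi\in\cP$.

\begin{defn}[\cite{CM}]
For $\chi\in\Xi$, let $\cC_\chi$ be the full subcategory of modules whose irreducible constituents $V(\pi)$ all satisfy $\chi_\pi=\chi$. Its objects are said to have spectral character $\chi$.
\end{defn}

The central subgroup $\prod_xZ$ of $\mathbf G$ acts semisimply on every module, and it acts on $V(\pi)$ by $\chi_\pi$. Hence $\cC=\bigoplus_\chi\cC_\chi$.

\begin{defn}[\cite{CP}, \cite{FL2}]
For $\pi\in\cP$ and $\lambda=\sum_x\pi(x)$, the (local) Weyl module $W(\pi)$ is generated by a vector $w$ with the relations
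$$(\mathfrak n^+\otimes A)w=0,\qquad (h\otimes a)w=\sum_xa(x)\,\pi(x)(h)\,w,\qquad (x_i^-)^{\lambda(h_i)+1}w=0,$$
for $h\in\mathfrak h$, $a\in A$, $i\in I$. If $\pi$ vanishes outside $x$, we write $W(\lambda,x)$.
\end{defn}

The weight space of weight $\lambda$ is $\bc w$. So $\End W(\pi)=\bc$, and $W(\pi)$ lies in $\cC_{\chi_\pi}$. Part (i) of the following proposition is proved in \cite{CP}, \cite{FL2}, \cite{CFK} (see \cite[Section 2.4]{Ko}), and part (ii) is \cite[Theorem 1.2]{Ko}.

\begin{prop}\label{known}\hfill
\begin{enumerate}
\item[(i)] The module $W(\lambda,x)$ is finite--dimensional and supported on $\{x\}$, and $W(\pi)\cong\bigotimes_xW(\pi(x),x)$.
\item[(ii)] Let $d_x=\dim\m_x/\m_x^2$. Then
$$\dim\Ext^1(V(\pi),V(\pi'))=\sum_xd_x\,m(\pi(x),\pi'(x)),$$
the sum being over those $x$ for which $\pi$ and $\pi'$ agree outside $x$.\hfill\qedsymbol
\end{enumerate}
\end{prop}

A \emph{subquotient} is a quotient of a submodule. The \emph{center} of a category is the algebra of endomorphisms of its identity functor. We can now state our results.

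\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ has no non--zero finite--dimensional ideal.
\item[(ii)] For every $\chi\in\Xi$, the objects of $\cC_\chi$ are precisely the subquotients of the Weyl modules $W(\pi)$ with $\chi_\pi=\chi$.
\item[(iii)] For every $\chi\in\Xi$, the center of $\cC_\chi$ is $\bc$.
\end{enumerate}
Assume that they hold, and let $V\in\cC_\chi$ be supported on a non--empty finite set $X_0$. Then there is an integer $c$ such that $V$ is a subquotient of $W(\pi)$ whenever $\chi_\pi=\chi$, $\pi$ vanishes outside $X_0$, and $\pi(x)(h_i)\ge c$ for all $x\in X_0$, $i\in I$.
\end{thm}

\begin{rem}
This contains the block decompositions of \cite{CM} and \cite{Ko} when $X$ has no isolated points. Indeed, $A/N$ then satisfies (i) and has the same points as $A$. So the direct sum of any two irreducible objects of $\cC_\chi$ is a subquotient of one indecomposable module.
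\end{rem}

Let $(\g',A')$ be a second pair of the same kind, and mark the objects attached to it by a prime.

\begin{thm}\label{class}
Assume that $A$ and $A'$ have no non--zero finite--dimensional ideals. The blocks $\cC_\chi$ and $\cC'_{\chi'}$ are equivalent as $\bc$--linear categories if and only if there is a bijection $x\mapsto x'$ from $X$ to $X'$ such that, for every $x\in X$,
\begin{enumerate}
\item[(a)] some isomorphism from the Dynkin diagram of $\g$ to that of $\g'$, which may depend on $x$, takes $\chi(x)$ to $\chi'(x')$;
\item[(b)] the $\bc$--algebras $\widehat A_x$ and $\widehat A'_{x'}$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{cor}
Blocks of the loop algebras of non--isomorphic simple Lie algebras are never equivalent. Two blocks $\cC_\chi$, $\cC_{\chi'}$ of $\g\otimes\bc[t,t^{-1}]$ are equivalent if and only if $\#\chi^{-1}(O)=\#\chi'^{-1}(O)$ for every orbit $O$ of the group of diagram automorphisms on $\Gamma\setminus\{0\}$.\hfill\qedsymbol
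\end{cor}

Theorem \ref{main} rests on its special case at one point, which is proved in Section 4.

\begin{prop}\label{local}
Assume that $\m_x$ contains a non--zero--divisor. Let $V\in\cC$ be supported on $\{x\}$, with all its weights in a class $\gamma\in\Gamma$. Then $V$ is a subquotient of $W(\lambda,x)$ for every $\lambda\in\gamma$ such that all $\lambda(h_i)$ are sufficiently large.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and let $V$ and $X_0$ be as in the last assertion. Then $V$ embeds in a finite direct sum of copies of $\bigotimes_{x\in X_0}\bc[G(S_x)]$. Absorbing the multiplicity into one factor, we get $V\subset\bigotimes_{x\in X_0}V_x$ for some finite--dimensional $G(S_x)$--modules $V_x$. We may replace $V_x$ by its summand on which $Z$ acts by $\chi(x)$. Propositions \ref{local} and \ref{known}(i) now give the last assertion, and with it (ii).

Assume (ii). An element of the center acts by a scalar on a Weyl module, and hence on each subquotient. In particular it acts by a scalar on $V\oplus V'$ for any $V,V'\in\cC_\chi$. This gives (iii).

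Finally suppose that (i) fails. Then there are $x\in X$ and $0\ne a\in A$ with $\m_xa=0$. Let $\{v_j\}$ be an orthonormal basis of $\g$. The element $\Omega=\sum_j(v_j\otimes a)^2$ commutes with $\g$ and with $\g\otimes\m_x$, so it is central in $\bu(\g\otimes A)$. Choose a truncation $S$ at $x$ in which $a\neq0$. The algebra $\bu(\g\otimes S)$ acts faithfully on $\bc[\overline G(S)]$, which is a union of objects of $\cC_0$. Thus $\Omega$ is non--zero on $\cC_0$, but it kills the trivial module. So (iii) fails.
\end{proof}

\section{Weyl modules}

Fix $x\in X$ and let $S=A/J$ be a truncation at $x$. The kernel $U_S$ of the natural map $B(S)\to T$ is unipotent, so the character group of $B(S)$ is $P$. Set
$$\cR(S)=\bc[G(S)/U_S]=\bigoplus_{\lambda\in P}\cR(S)_\lambda,\qquad
\cR(S)_\lambda=\{f\in\bc[G(S)]: f(gb)=\lambda(b)f(g)\ \ \forall\, b\in B(S)\}.$$
This is a graded domain on which $G(S)$ acts by left translation. If $S$ maps onto another truncation $S_1$, then $\cR(S_1)\subset\cR(S)$. The first lemma is a form of Frobenius reciprocity.

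\begin{lem}\label{dual}
The space $\cR(S)_\lambda$ is zero unless $\lambda\in P^+$. If $\lambda\in P^+$ it is a submodule of $W(\lambda,x)^*$, and it is all of $W(\lambda,x)^*$ when $\g\otimes J$ kills $W(\lambda,x)$.
\end{lem}
\begin{proof}
Let $F\ne0$ be a finite--dimensional submodule of $\cR(S)_\lambda$. The functional $f\mapsto f(1)$ generates $F^*$, and $B(S)$ acts on it by $\lambda$. So $\lambda\in P^+$ and $F^*$ is a quotient of $W(\lambda,x)$. This bounds $\dim F$, and we may take $F=\cR(S)_\lambda$. If $\g\otimes J$ kills $W(\lambda,x)$, then sending $\xi$ to the function $g\mapsto\xi(gw)$ embeds $W(\lambda,x)^*$ in $\cR(S)_\lambda$.
\end{proof}

We need two results on the $G$--invariants of $\cR(S)$. The first uses the fusion construction of Feigin and Loktev \cite{FL1}, \cite{FL2}.

\begin{lem}\label{monoid}
Assume that $x$ is not isolated. There are a truncation $S_1$ at $x$ and a weight $\nu_1$ such that $\cR(S_1)_\nu^G\ne0$ for all $\nu\in\nu_1+(P^+\cap Q)$.
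\end{lem}
\begin{proof}
We first show that the $\g$--module $M=V(\lambda_1)\otimes\dots\otimes V(\lambda_k)$ is a quotient of $W(\sum_j\lambda_j,x)$. A branch of a curve through $x$ gives a homomorphism $\phi:A\to\bc[[\tau]]$ with $0\ne\phi(\m_x)\subset(\tau)$. Let $\phi_j$ be $\phi$ followed by $\tau\mapsto\tau^j$. Let $\g\otimes A$ act on $M[[\tau]]$, using $\phi_j$ in the $j$th factor. The $\phi_j$ are distinct, so $M((\tau))$ is irreducible over $\bc((\tau))$ by the Chinese remainder theorem. The product of the highest weight vectors therefore generates, under $\g\otimes A$ and $\bc[[\tau]]$, a lattice $L$ of full rank. The module $L/\tau L$ is a quotient of $W(\sum_j\lambda_j,x)$ and has the same character as $M$.

Put $e_i=\dim V(\omega_i)$. Each of the $\g$--modules
$$V(\omega_i)^{\otimes e_i},\qquad V(\omega_i^*)^{\otimes2}\otimes V(2\omega_i),\qquad V(\omega_i^*)^{\otimes 2}\otimes V(2\omega_i-\alpha_i)$$
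has a non--zero invariant. By Lemma \ref{dual} we can choose $S_1$ so that the monoid $\Lambda=\{\nu:\cR(S_1)^G_\nu\ne0\}\subset Q$ contains $e_i\omega_i$, $2\omega_i^*+2\omega_i$ and $2\omega_i^*+2\omega_i-\alpha_i$ for all $i$. Then $\Lambda$ generates the group $Q$. Moreover $P^+\cap Q$ is covered by finitely many translates $\kappa+\Lambda$ with $\kappa\in Q$, since we may reduce the $i$th coordinate modulo $e_i$. Write each $\kappa$ as $\kappa'-\kappa''$ with $\kappa',\kappa''\in\Lambda$, and let $\nu_1$ be the sum of the $\kappa''$.
\end{proof}

The second is a variant of Popov's stability criterion \cite{Po}. We give a proof which does not require $\cR(S)$ to be finitely generated.

\begin{prop}\label{ideal}
Assume that some point of $\cB(S)$ has finite stabilizer in $G$. Then every non--zero $G$--stable ideal $\fa$ of $\cR(S)$ contains a non--zero $G$--invariant.
\end{prop}
\begin{proof}
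The smooth variety $Y=G(S)/U_S$ has a point $y$ with finite stabilizer in $G$. Choose a smooth irreducible locally closed subvariety $D$ through $y$ whose tangent space is complementary to that of $Gy$. The map $G\times D\to Y$ is \'etale at $(1,y)$. So $\bc(Y)\subset\bc(G\times D)$ is a finite extension of fields, compatible with the action of $G$.

Let $f_1,\dots,f_k$ be a basis of a non--zero finite--dimensional $G$--submodule of $\fa$. Since $GD$ is dense, some element $f$ of this submodule is not identically zero on $D$. Write $g\cdot f=\sum_jc_j(g)f_j$, and define $\psi_j\in\bc(G\times D)$ by $\psi_j(g,d)=c_j(g)/f(d)$. The $\psi_j$ span a $G$--stable space, and
$$\sum_jf_j(gd)\,\psi_j(g,d)=\frac{(g\cdot f)(gd)}{f(d)}=1 .$$
Let $\varphi_j\in\bc(Y)$ be the trace of $\psi_j$ divided by the degree of the extension. Then $\sum_jf_j\varphi_j=1$. As rational functions on $G(S)$, the $\varphi_j$ span a space stable under $G\times U_S$, and this group has no non--trivial characters. Lemma \ref{denom} gives $0\ne\delta\in\cR(S)^G$ with $\delta\varphi_j\in\cR(S)$ for all $j$. Hence $\delta=\sum_jf_j\,(\delta\varphi_j)\in\fa$.
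\end{proof}

\section{Proof of Proposition \ref{local}}

We may assume that $V\ne0$. Put $E=V^*$. We shall find $E$, up to a character, in the functions on one fibre of a map $\cB(S')\to\cB(S)$, and then induce to $G(S')$.

Let $t\in\m_x$ be a non--zero--divisor, and let $S_1$ be as in Lemma \ref{monoid}. By Krull's intersection theorem we can choose a truncation $S_0=A/J$ at $x$ such that $t^\ell\notin J$, $S_0$ maps onto $S_1$, and $E$ is a $G(S_0)$--module. Let $u$ be a power of $t$ lying in $J$. By \eqref{AR} there is $k\geq1$ with $(J^k:u^\ell)\subset J$. Set
$$S'=A/J^k,\qquad S=S'/uS',\qquad \gr S'=\bigoplus_{i\ge0}u^iS'/u^{i+1}S',$$
so that we have surjections $S'\to S\to S_0$. If $i\le\ell$ and $au^i\in u^{i+1}A+J^k$, then $a\in uA+(J^k:u^i)\subset J$. Hence $au^i\mapsto a\tau^i$ defines a surjection of graded algebras
\begin{equation}\label{gr}
\gr S'\longrightarrow S_0[\tau]/\tau^{\ell+1}.
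\end{equation}

Let $K\subset G(S')$ be the preimage of $B(S)$. Each $\mu\in P$ gives a one--dimensional $K$--module $\bc_\mu$. We have $G(S')/K=\cB(S)$, and $Y=K/B(S')$ is the fibre of $\cB(S')\to\cB(S)$ over $o$. In the coordinates of the big cell, $Y=(uS')^r$.

\begin{lem}\label{fibre}
There exist $\mu\in P$, a finite--dimensional $K$--submodule $F\subset\bc[Y]$, and a surjection of $K$--modules $F\to E\otimes\bc_\mu$.
\end{lem}
\begin{proof}
Choose $\eta\in\gamma$. Then $E\otimes\bc_\eta$ is a module for $\overline B(S_0)=B(S_0)/Z$. By Proposition \ref{jets}, the affine space $\cJ_\ell(S_0)$ contains $H(S_0)\times\Sigma(S_0)$ as an open subset, and this subset maps onto $\overline B(S_0)\times\Sigma$. So the $\bc^\times$--invariant rational functions on $\cJ_\ell(S_0)$ contain $\bc[\overline B(S_0)]\otimes\bc[\Sigma]$. This is an infinite direct sum of copies of the regular representation of $\overline B(S_0)$, and so it contains $E\otimes\bc_\eta$. Apply Lemma \ref{denom} to this subspace and the group $B(S_0)\times\bc^\times$. We obtain an embedding of $B(S_0)$--modules
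\begin{equation}\label{emb}
E\otimes\bc_\mu\subset\bc[\cJ_\ell(S_0)]_d
\end{equation}
for some $\mu$ and $d$. Here linear functions of the coefficient of $\tau^i$ have degree $i$.

Let $Y_0=(\bigoplus_{i\ge1}u^iS'/u^{i+1}S')^r$ be the fibre of $\cB(\gr S')\to\cB(S)$ over $o$. The group $B(S)$ acts on $Y_0$, and \eqref{gr} gives an equivariant surjection $Y_0\to\cJ_\ell(S_0)$ compatible with the gradings. So \eqref{emb} embeds $E\otimes\bc_\mu$ in $\bc[Y_0]_d$.

It remains to compare $Y$ with $Y_0$. Choose subspaces $S'_i$ with $u^jS'=\bigoplus_{i\ge j}S'_i$ for all $j\geq0$. This identifies $Y$ with $Y_0$ as a vector space, and so grades $\bc[Y]$. An element $g\in K$ acts on $Y$ by an $r$--tuple of power series with coefficients in $S'$. Modulo $u$, these are the series of its image $\bar g\in B(S)$. Consider a product of a coefficient in $S'_{i_0}$ with components of the variables in $S'_{i_1},\dots,S'_{i_p}$. It has degree $i_1+\dots+i_p$, and it contributes to $S'_i$ only if $i\ge i_0+i_1+\dots+i_p$. Hence $g$ takes a linear function of degree $i$ to a polynomial of degree at most $i$. The terms of degree exactly $i$ have $i_0=0$ and are computed in $\gr S'$, so they are given by the action of $\bar g$ on $Y_0$.

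It follows that the finite--dimensional spaces $\bc[Y]_{\le j}$ are $K$--stable, and that $\bc[Y]_{\le d}/\bc[Y]_{\le d-1}\cong\bc[Y_0]_d$, with $K$ acting through $B(S)$. Let $F$ be the preimage of $E\otimes\bc_\mu$.
\end{proof}

Write $\Ind$ for induction of rational modules from $K$ to $G(S')$. Transitivity of induction and the tensor identity \cite[I.3.5, I.3.6]{Ja} give
$$\cR(S')_\lambda=\Ind(\bc[Y]\otimes\bc_{-\lambda}),\qquad E\otimes\cR(S)_\nu=\Ind(E\otimes\bc_{-\nu}).$$
By Lemma \ref{fibre} we have, for each $\nu\in P$, maps of $G(S')$--modules
\begin{equation}\label{roof}
\cR(S')_{\mu+\nu}\ \supset\ \Ind(F\otimes\bc_{-\mu-\nu})\ \xrightarrow{\ q_\nu\ }\ E\otimes\cR(S)_\nu .
\end{equation}
The map $q=\bigoplus_\nu q_\nu$ is $\cR(S)$--linear. Therefore
$$\fa=\{f\in\cR(S): E\otimes f\subset\operatorname{im}q\}$$
is a graded $G(S)$--stable ideal.

We claim that $\fa\ne0$. The surjection $F\otimes\bc_{-\mu}\to E$ defines a surjection of vector bundles on $\cB(S)$, whose target is the trivial bundle with fibre $E$. The map $q_\nu$ is obtained from it by twisting with a line bundle and taking global sections. Let $\rho=\sum_i\omega_i$, and let $p\in\cR(\bc)_\rho\subset\cR(S)_\rho$ be a section whose non--vanishing locus in $\cB$ is the big cell. Its non--vanishing locus in $\cB(S)$ is the affine space $S^r$. Every constant section $e\in E$ lifts over this affine open set, and the lift extends to a global section after multiplication by a power of $p$. As $E$ is finite--dimensional, a power of $p$ lies in $\fa$.

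We next check the hypothesis of Proposition \ref{ideal}. The subalgebra of $S$ generated by $t$ is isomorphic to $\bc[\tau]/\tau^j$ with $j>\ell$, and $\cB(\bc[\tau]/\tau^j)$ embeds $G$--equivariantly in $\cB(S)$. By Proposition \ref{jets}, a point of it lying over a point of $H\times\Sigma\subset\cJ_\ell$ has stabilizer $Z$.

Hence $\fa_{\nu_0}^G\neq0$ for some $\nu_0$. Since $\cR(S)$ is a domain containing $\cR(S_1)$, Lemma \ref{monoid} shows that $\fa_\nu^G\ne0$ for all $\nu\in\nu_0+\nu_1+(P^+\cap Q)$. Irreducible $G(S)$--modules remain irreducible under $G$, so for such $\nu$ the $G(S)$--module $\fa_\nu$ has a trivial constituent. Thus $E$ is a subquotient of $E\otimes\fa_\nu\subset\operatorname{im}q_\nu$. By \eqref{roof} and Lemma \ref{dual}, $E$ is a subquotient of $W(\mu+\nu,x)^*$.

Dualizing, $V$ is a subquotient of $W(\lambda,x)$ for all $\lambda\in\lambda_0+(P^+\cap Q)$, where $\lambda_0=\mu+\nu_0+\nu_1$. Comparing weights gives $\lambda_0\in\gamma$. So this set consists of all $\lambda\in\gamma$ with $\lambda(h_i)\ge\lambda_0(h_i)$ for $i\in I$.\hfill\qedsymbol

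\section{Proof of Theorem \ref{class}}

If (a) and (b) hold, they give isomorphisms $G(\widehat A_x)\cong G'(\widehat A'_{x'})$. Their product is an isomorphism $\mathbf G\cong\mathbf G'$ carrying $\chi$ to $\chi'$, so the blocks are equivalent. The converse requires two lemmas.

\begin{lem}\label{graph}\hfill
\begin{enumerate}
\item[(i)] $\cG_\gamma$ is not a Cartesian product of two graphs each having more than one vertex.
\item[(ii)] Let $\phi:P^+\cap\gamma\to P'^+\cap\gamma'$ be a bijection with $m'(\phi\lambda,\phi\mu)=m(\lambda,\mu)$ for all $\lambda,\mu$. Then $\phi(\omega_\gamma)=\omega_{\gamma'}$, and some isomorphism of Dynkin diagrams takes $\gamma$ to $\gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{adj}, the maximal degree in $\cG_\gamma$ is $\#\Phi$, and there are vertices which have this degree together with all their neighbours. The neighbours of any such vertex induce the graph $\Delta$ on $\Phi$ in which $\alpha,\beta$ are adjacent when $\alpha-\beta\in\Phi$.

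(i) The factors would be connected. So $\cG_\gamma$ would contain a $4$--cycle, and the neighbours of every vertex would induce a disconnected graph. If $n=1$, then $\cG_\gamma$ is a ray and has no cycles. If $n>1$, then $\Delta$ is connected. This is clear in rank two, where consecutive roots form an acute angle. In general, any two non--orthogonal roots lie in an irreducible subsystem of rank two, and $\Phi$ is irreducible.

(ii) The matrix $m$ determines $n=\max_\lambda m(\lambda,\lambda)$, the number $\#\Phi$ and the graph $\Delta$. The first two determine $\g$, except that they do not separate $B_n$ from $C_n$ for $n\ge3$, or $E_6$ from $B_6$ and $C_6$. The minimal degree in $\Delta$ is $4n-6$ for $B_n$, $2n-2$ for $C_n$ and $20$ for $E_6$. So we may assume that $\g'=\g$.

The $(\lambda,\lambda)$ entry of the matrix power $m^{2k}$ is $\int(\ch\g)^{2k}\,|\ch V(\lambda)|^2$, the integral being over a compact form of $G$. The real function $\ch\g$ attains its maximal absolute value exactly on $Z$, where $|\ch V(\lambda)|=\dim V(\lambda)$. Hence
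$$(\dim V(\lambda))^2=\lim_{k\to\infty}\frac{m^{2k}(\lambda,\lambda)}{\int(\ch\g)^{2k}},$$
and $\phi$ preserves dimensions. Every weight of $V(\omega_\gamma)$ has multiplicity one and occurs in $V(\lambda)$ for all $\lambda\in P^+\cap\gamma$. So $\omega_\gamma$ is the unique vertex of least dimension, and $\phi(\omega_\gamma)=\omega_{\gamma'}$. For $\gamma\ne0$, the values of $\dim V(\omega_\gamma)$ are
$$A_n:\ \tbinom{n+1}{i}\ (1\le i\le n),\qquad B_n:\ 2^n,\qquad C_n:\ 2n,\qquad D_n:\ 2n,\,2^{n-1},\,2^{n-1},\qquad E_6:\ 27,\,27,\qquad E_7:\ 56 .$$
In each type, two classes give the same dimension only if they are conjugate under a diagram automorphism.
\end{proof}

\begin{lem}\label{iso}
Let $s(\lambda)=1$, let $S$ be a truncation of $A$, and let $V$ be a finite--dimensional $\g\otimes S$--module which equals $V(\lambda)\otimes M$ as a $\g$--module, $\g$ acting trivially on $M$. Then there is a unique algebra homomorphism $\theta:S\to\End M$ such that $v\otimes a$ acts as $v\otimes\theta(a)$ for $v\in\g$, $a\in S$. The operators $1\otimes\theta(a)$ are central in $\End_{\g\otimes S}V$.
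\end{lem}
\begin{proof}
By Proposition \ref{adj}(i), $\Hom_\g(\g,\End V(\lambda))$ is spanned by the action map. So $v\otimes a$ acts as $v\otimes\theta(a)$ for a unique linear map $\theta$, and $\theta(1)=1$. The relation $[h\otimes a,h\otimes b]=0$, $h\in\mathfrak h$, shows that $\theta(a)$ and $\theta(b)$ commute. The remaining relations then give $\theta(ab)=\theta(a)\theta(b)$. Finally, $\End_{\g\otimes S}V=\End_SM$.
\end{proof}

Let $\Psi:\cC_\chi\to\cC'_{\chi'}$ be an equivalence. We proceed in three steps.

\medskip\noindent\emph{The bijection.} Consider the graph on $\{\pi\in\cP:\chi_\pi=\chi\}$ in which distinct vertices are adjacent when the corresponding $\Ext^1$ is non--zero. The functor $\Psi$ induces an isomorphism from it to the analogous graph for $\chi'$. All $d_x$ are positive. By Proposition \ref{known}(ii), an edge changes a single value $\pi(x)$ along an edge of $\cG_{\chi(x)}$. So the distance between two vertices is the sum of the distances between their values. We now use the standard convexity argument for unique factorization of Cartesian products of graphs; see \cite{HIK}.

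Define $\pi_0$ by $\pi_0(x)=\omega_{\chi(x)}$, and let $\pi_0'$ be its image under $\Psi$. Let $L_x\cong\cG_{\chi(x)}$ be the set of vertices agreeing with $\pi_0$ outside $x$. Define $L'_y$, $y\in X'$, in the same way from $\pi'_0$. The set $L_x$ is convex, meaning that it contains all shortest paths between its vertices. Hence $C=\Psi(L_x)$ is convex. Choose $y\in X'$ at which the elements of $C$ do not all agree. For $\pi_1,\pi_2\in C$, the function equal to $\pi_1$ at $y$ and to $\pi_2$ elsewhere lies on a shortest path from $\pi_1$ to $\pi_2$, and so belongs to $C$. Thus $C$ is the Cartesian product of its restrictions to $\{y\}$ and to $X'\setminus\{y\}$. By Lemma \ref{graph}(i) the second factor is a point, so $C\subset L'_y$. The same argument applies to the inverse of $\Psi$. We obtain a bijection $x\mapsto x'$ with $\Psi(L_x)=L'_{x'}$, and graph isomorphisms $\phi_x:\cG_{\chi(x)}\to\cG'_{\chi'(x')}$.

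\medskip\noindent\emph{Condition (a).} Comparing $\dim\Ext^1$ along an edge of $L_x$ gives $d_x=d'_{x'}$. For $\pi\in L_x$, the dimension of $\Ext^1(V(\pi),V(\pi))$ is $d_xs(\pi(x))$ plus a constant. So $s'(\phi_x\lambda)-s(\lambda)$ does not depend on $\lambda$, and by comparing maxima it equals $n'-n$. Since $X$ is infinite, there is an $x$ with $\pi_0(x)=0$ and $\pi_0'(x')=0$. For this $x$ we have $\phi_x(0)=0$, and hence $n'=n$. Therefore every $\phi_x$ preserves $s$, and by Proposition \ref{adj} it preserves the matrix $m$. Lemma \ref{graph}(ii) gives (a). It also gives $\pi_0'(x')=\omega_{\chi'(x')}$, so the two sides now play symmetric roles.

\medskip\noindent\emph{Condition (b).} Let $\cL_x\subset\cC_\chi$ consist of the modules all of whose constituents belong to $L_x$. Put $V^x=\bigotimes_{y\ne x}V(\pi_0(y),y)$. Let $\cL_x^\circ\subset\cL_x$ consist of the modules isomorphic to $M\otimes V^x$, where $M$ is supported on $\{x\}$ and has its weights in $\chi(x)$. This subcategory is closed under subquotients, and $M\mapsto M\otimes V^x$ is fully faithful.

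We claim that $\cL_x^\circ$ consists of the subquotients of the objects $V\in\cL_x$ with $\End V=\bc$. By Proposition \ref{local}, each $M\otimes V^x$ is a subquotient of some $W(\lambda,x)\otimes V^x$, which is such an object. Conversely, let $V$ be such an object and let $y\ne x$. Under the subgroup $G\subset G(\widehat A_y)$, the module $V$ is a multiple of $V(\pi_0(y))$. If $\pi_0(y)=0$, then $G(\widehat A_y)$ acts trivially, since $\g$ generates its Lie algebra as an ideal. Otherwise $s(\pi_0(y))=1$ and Lemma \ref{iso} applies at $y$. The operators $1\otimes\theta(a)$, $a\in\m_y$, are nilpotent and commute with every factor of $\mathbf G$, so they vanish. In both cases $G(\widehat A_y)$ acts through evaluation at $y$. Hence $V\in\cL_x^\circ$, and the claim is proved.

The claim shows that $\Psi$ restricts to an equivalence between $\cL_x^\circ$ and its counterpart at $x'$. Choose $\lambda\in P^+\cap\chi(x)$ with $s(\lambda)=1$: take $\omega_{\chi(x)}$ if $\chi(x)\ne0$, and a suitable multiple of $\omega_1$ otherwise. Consider the objects of $\cL_x^\circ$ all of whose constituents are isomorphic to $V(\lambda,x)\otimes V^x$. By Lemma \ref{iso}, they form a category equivalent to that of finite--dimensional $A$--modules killed by a power of $\m_x$. The center of this category is $\varprojlim A/\m_x^k=\widehat A_x$. Since $s'(\phi_x\lambda)=1$, its image under $\Psi$ has center $\widehat A'_{x'}$. This proves (b).\hfill\qedsymbol

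\section{Appendix}

We compute the centers of the blocks directly, allowing $N\ne0$. This gives a second proof that (i) implies (iii) in Theorem \ref{main}, and it measures the failure of (iii) in the presence of embedded points. Assume only that $X$ has no isolated points. Then $N$ maps to zero in the reduced algebra of $A$, so $\g\otimes N$ is nilpotent. Let $\widehat\bu(\g\otimes N)$ be the completion of its enveloping algebra at the augmentation ideal.

\begin{prop}
For every $\chi\in\Xi$, the center of $\cC_\chi$ is the algebra of $\g\otimes A$--invariants in $\widehat\bu(\g\otimes N)$.
\end{prop}
\begin{proof}
The center of $\cC$ consists of the conjugation invariant elements of the convolution algebra $\bc[\mathbf G]^*$. Let $z$ be such an element. The subgroup $\mathbf D=(\prod_xZ)\times\exp(\g\otimes N)$ is the common kernel of the adjoint actions of $\mathbf G$ on the modules $\g\otimes A/J$, where $J\supset N$ has finite codimension. An element of $\overline G(A/J)$ which commutes with $\operatorname{ad}\g$ fixes $\g$, and so is trivial. Since group schemes over $\bc$ are reduced, the ideal of $\mathbf D$ is generated by the functions
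$$c(g)=\xi\bigl([v,gw]-g[v,w]\bigr),\qquad v,w\in\g,\quad \xi\in(\g\otimes A/J)^*,\quad J\supset N .$$

Let $f\in\bc[\mathbf G]$. It is a function on $G(A/J_1)$ for some ideal $J_1$ of finite codimension. Choose $a\in J_1$ which is a non--zero--divisor modulo $N$. By \eqref{AR} applied to $A/N$, some ideal $J'=J^k+N$ satisfies $(J':a)\subset J$. So there is $\xi'\in(\g\otimes A/J')^*$ with $\xi'(ay)=\xi(y)$ for all $y\in\g\otimes A$. Let $\partial$ be the derivation of $\bc[\mathbf G]$ given by infinitesimal conjugation by $v\otimes a$. It kills $f$, and it takes the function $g\mapsto\xi'(gw)$ to $c$. Hence $cf$ lies in the image of $\partial$, and $z(cf)=0$.

Thus $z$ vanishes on the ideal of $\mathbf D$. The center of $\cC$ is therefore the algebra of invariants in $\bc[\mathbf D]^*=\prod_{\chi\in\Xi}\widehat\bu(\g\otimes N)$, and the factor indexed by $\chi$ is the one acting on $\cC_\chi$.
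\end{proof}

\end{document}
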